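\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{i}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tces}{\tau_{\textup{ces}}}
\newcommand{\op}{\textup{op}}
\newcommand{\row}{\textup{row}}
\newcommand{\TV}{\textup{TV}}
\DeclareMathOperator{\avg}{avg}

\title{Markov chains are abelian beyond their relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

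\begin{abstract}
Chatterjee showed that empirical averages of a finite Markov chain converge at a time $\tau$ determined by the singular values of its generator, and gave random walks on abelian groups that remember their starting point for far longer than $\tau$. We prove that every chain with this behavior is approximately an abelian random walk. For any irreducible chain there is a cyclic group of order $O(\tau\log^2\tau)$, coupled to the state space, such that the chain observed every $s$ steps agrees with a random walk on the group. The error is $O((\tau/s)^{1/2}\log^2\tau)$ in operator norm, uniformly over all times. The constants are universal, and the size of the state space plays no role. The same holds in total variation, with the Ces\`aro mixing time $\tces$ in place of $\tau$. There, the $t$-step transition matrix of every chain becomes abelian once $t\gg\tces\log\tces$, and this threshold is sharp.
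\end{abstract}

\section{Introduction}
\subsection{Setting}
Throughout, $P$ is an irreducible transition matrix on a finite set $\ms$ with at least two elements, $\mu$ is its invariant distribution, and $X_0,X_1,\ldots$ is the chain started from $\mu$. We write $\|\cdot\|$ for the $L^2$ norm of a function or a random variable, $\langle\cdot,\cdot\rangle$ for the inner product, $\|\cdot\|_\op$ for the operator norm, and $P^*$ for the adjoint of $P$ in $L^2(\mu)$. The letters $C$ and $c$ denote positive universal constants that may change from line to line.

Following Chatterjee \cite{chatterjee}, the \emph{relaxation time} $\tau$ is defined by
\[
\frac1\tau:=\min\{\|(I-P)f\|:\ \mu f=0,\ \|f\|=1\}.
\]
By \cite[Theorem 1.2]{chatterjee}, every function $g$ on $\ms$ satisfies
\begin{equation}\label{chat}
\biggl\|\frac1n\sum_{t=0}^{n-1}g(X_t)-\mu g\biggr\|\le\sqrt{\frac{4\tau}{n}}\,\|g-\mu g\|
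\end{equation}
for all $n\ge1$, and no time of smaller order than $\tau$ suffices for all empirical averages to converge.

The chain may take much longer than this to forget its initial state. One example in \cite{chatterjee} is a walk on $(\Z/N\Z)^2$ for which $\tau$ has order $N^{4/3}$, although $X_t$ stays correlated with $X_0$ until $t$ has order $N^2$. This example, like the others of its kind in \cite{chatterjee}, is a random walk with drift on an abelian group. What else can a chain do in the period after its averages have converged and before it has decorrelated? We show that, up to logarithmic factors in the time scale, it can do nothing else.

To compare a chain on $\ms$ with a walk on $\Z_q:=\Z/q\Z$, we put the two on one probability space.

\begin{defn}
A clock of order $q$ is a probability measure $\pi$ on $\ms\times\Z_q$ whose marginals are $\mu$ and the uniform distribution. We write $(X,\Theta)$ for a pair with law $\pi$, and call $\Theta$ the phase of $X$.
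\end{defn}

Given a clock, functions on $\ms$ and functions on $\Z_q$ are both elements of $L^2(\pi)$. A matrix $A$ indexed by $\ms$ acts on $L^2(\pi)$ by taking the conditional expectation given $X$ and then applying $A$. As a matrix on the support of $\pi$, it has entries $A(x,x')\pi(\theta'\mid x')$. Matrices indexed by $\Z_q$ are extended in the same way. These extensions preserve products, adjoints, operator norms and stochasticity, and we keep the same symbols for them. Let $R$ be the rotation $Rg(\theta):=g(\theta+1)$. Note that on $L^2(\pi)$, the operator $R^0=R^q$ is the conditional expectation given $\Theta$.

Given the chain, draw $\Theta_t$ from $\pi(\cdot\mid X_t)$, independently for each $t$. For $s\ge1$, let $\nu_s$ be the law of $\Theta_s-\Theta_0$, and let
\[
K_s(\theta,\theta'):=\nu_s(\theta'-\theta)
\]
be the transition matrix of the random walk on $\Z_q$ with step distribution $\nu_s$.

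\subsection{Main result}
\begin{thm}\label{mainthm}
There is a universal constant $C$ for which the following holds, with $T:=C\tau\log^4(2+\tau)$. Every chain has a clock of order $q\le C\tau\log^2(2+\tau)$ such that for all $s\ge1$,
\begin{equation}\label{main1}
\sup_{j\ge1}\,\|P^{js}-K_s^j\|_\op\le\sqrt{T/s},
\end{equation}
and
\begin{equation}\label{main2}
\max_{0\le a\le q}\|P^{s+a}-R^aP^s\|_\op\le\sqrt{T/s}.
\end{equation}
\end{thm}

Theorem \ref{mainthm} is proved in Section \ref{mainproof}. For $s\gg T$, inequality \eqref{main1} says that $X_0,X_s,X_{2s},\ldots$ moves as follows: the phase performs a random walk on $\Z_q$, and the state is then resampled given the phase. The error does not accumulate, so one random walk describes the chain up to and beyond its mixing time, however large that is. Since the two operators are compared on a common space, the approximation goes both ways. Any function of $X$ that survives $s$ steps is close to a function of $\Theta$, and conversely.

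Inequality \eqref{main2} says that waiting $a$ more steps amounts to turning the clock by $a$. Averaging over $0\le a<q$ gives equilibrium, which explains why empirical averages converge early. Taking $a=0$ and $a=q$ gives
\begin{equation}\label{period}
\|P^{s+q}-P^s\|_\op\le2\sqrt{T/s},
\end{equation}
so every chain has an approximate period that is not much larger than $\tau$.

The rest of this section describes the eigenfunctions, gives the total variation version of the theorem, and reviews earlier work. Section \ref{examplesec} contains examples, two of which show that logarithms are needed. Section \ref{proofsec} contains the proofs.

\subsection{Relation to eigenvalues and eigenfunctions}
By the Perron--Frobenius theorem, the eigenvalues of $P$ on the unit circle are roots of unity, and their eigenfunctions are characters of a cyclic group. The next result extends this to the interior of the disk, with one group for the whole spectrum.

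\begin{thm}\label{eigthm}
The clock in Theorem \ref{mainthm} can be chosen to have the following further property. Whenever $Pf=\lambda f$ and $\|f\|=1$, there are a character $\chi$ of $\Z_q$ and a complex number $\alpha$ of modulus one such that
\[
\E|\alpha f(X)-\chi(\Theta)|^2\le T(1-|\lambda|),\qquad \max_{0\le a\le q}|\lambda^a-\chi(a)|^2\le T(1-|\lambda|).
\]
In particular, $|\lambda^q-1|^2\le T(1-|\lambda|)$ for every eigenvalue $\lambda$.
\end{thm}

The proof is in Section \ref{eigproof}.

\subsection{Relation to mixing in total variation}
The total variation counterpart of $\tau$ is the Ces\`aro mixing time
\[
\tces:=\min\biggl\{n\ge1:\ \max_{x\in\ms}\biggl\|\frac1n\sum_{t=0}^{n-1}P^t(x,\cdot)-\mu\biggr\|_\TV\le\frac14\biggr\}.
\]
For a matrix $A$ on the support of a clock $\pi$, let
\[
\|A\|_1:=\sum_{z,z'}\pi(z)|A(z,z')|.
\]
For a difference of two transition matrices, this is twice the average total variation distance between their rows.

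\begin{thm}\label{tvthm}
Let $m:=\tces$. Every chain has a clock of order $q\in[2m,4m]$ such that for all $s,j\ge1$,
\begin{equation}\label{tv1}
\|P^{js}-K_s^j\|_1\le C\sqrt{\frac{m\log(2m)\min\{j,\log(2m)\}}{s}},
\end{equation}
and
\begin{equation}\label{tv2}
\max_{0\le a\le q}\|P^{s+a}-R^aP^s\|_1\le C\sqrt{\frac{m\log(2m)}{s}}.
\end{equation}
\end{thm}

Theorem \ref{tvthm} is proved in Section \ref{tvproof}. The case $j=1$ shows that $P^t$ is close to a circulant matrix as soon as $t\gg\tces\log\tces$. We will see in Theorem \ref{loopthm} that this threshold is optimal, even if arbitrary finite abelian groups are allowed.

The theorem also determines the distance to equilibrium from the worst starting state. Let $d(t):=\max_x\|P^t(x,\cdot)-\mu\|_\TV$, and let $\upsilon$ be the uniform distribution on $\Z_q$.

\begin{cor}\label{profcor}
For each $\ve>0$ there is a constant $C(\ve)$, depending only on $\ve$, such that the clock of Theorem \ref{tvthm} satisfies
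\[
\sup_{j\ge1}\,\bigl|d(js)-\|\nu_s^{*j}-\upsilon\|_\TV\bigr|\le\ve\qquad\text{whenever } s\ge C(\ve)\,\tces\log^2(2\tces).
\]
\end{cor}

Thus, along any sequence of chains whose mixing times are much larger than $\tces\log^2(2\tces)$, the whole mixing profile is that of a sequence of random walks on cyclic groups. The corollary is proved in Section \ref{profproof}.

\subsection{Related works}
The qualitative ancestors of our results are the cyclic decomposition of a periodic chain and its extensions by de Leeuw and Glicksberg \cite{dlg}, Rosenblatt \cite{rosenblatt}, and Lasota, Li and Yorke \cite{lly}. These describe the powers of one fixed operator as time tends to infinity, through its spectrum on the unit circle. For a finite aperiodic chain the group that they produce is trivial, so they say nothing about the period before mixing.

The relaxation time $\tau$ was studied systematically by Chatterjee \cite{chatterjee}. The same gap appears in the deviation bounds of Dinwoodie \cite{dinwoodie} and of Huang and Li \cite{huangli}. Xu \cite{xu} extended the theory to general Markov processes. Hermon \cite{hermon} related a similar relaxation time to hitting times of large sets, as Peres and Sousi \cite{peressousi} had done for time-averaged mixing in total variation.

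Closest to our question is the work of Eberle and L\"orler \cite{el}. They prove, in continuous time, that the time needed for correlations to decay is comparable to the relaxation time, in the above sense, of two independent copies of the process. This determines how long the memory of the initial state lasts. Our theorems determine what that memory consists of and how it evolves. In another direction, Vadhan and Zhang \cite{vz} use the spectra of rotated Laplacians to find nearly periodic components of a directed graph. To our knowledge, no approximation of general chains by abelian random walks was known before. For recent results on the mixing of abelian walks themselves, see Blachar, Hermon and Salez \cite{bhs}.

Several tools in the proofs are borrowed. Bounding total variation distances by entropy increments goes back to the boundary theory of random walks \cite{kv}; see also \cite{bdky}. The greedy choice of frequencies in Section \ref{eigproof} is the dissociated set argument of additive combinatorics, as in \cite{chang}. The power series argument for \eqref{sieve} is that of Duffin and Eachus \cite{de}. The passage from a resolvent bound to decay in Lemma \ref{decaylmm} is a discrete form of Wei's quantitative Gearhart--Pr\"uss theorem \cite{wei}, which is also used in \cite{el}.

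\section{Examples}\label{examplesec}
\subsection{Random walks with drift}
Consider the walk on $(\Z/N\Z)^2$ that steps right with probability $1/\sqrt2$ and up otherwise. Its relaxation time has order $N^{4/3}$ \cite[Theorem 2.5]{chatterjee}. By Theorem \ref{mainthm}, on time scales much larger than $N^{4/3}\log^4N$ it is equivalent to a walk on a cyclic group with $O(N^{4/3}\log^2N)$ elements. One may picture this group as a closed curve winding around the torus in the direction of the drift. This is why cyclic groups suffice in our theorems.

Conversely, there is no restriction on the walks that can appear. Take any distribution $\nu$ on $\Z_q$, and consider the chain that adds $1$ at each step and, with probability $p$, also adds a sample from $\nu$. Then $\tces\le q$ when $p\le1/(4q)$. As $p\to0$, this chain, observed at multiples of $q$ on the time scale $1/p$, converges to the continuous time walk with jump distribution $\nu$.

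\subsection{Bouquets of loops}\label{loopsec}
Take integers $L_1,\ldots,L_k\in(N,2N]$ and let $\ms:=\{(i,a):1\le i\le k,\ 0\le a<L_i\}$. The chain moves from $(i,a)$ to $(i,a+1)$ until it reaches the end of loop $i$, and then jumps to the start of a uniformly chosen loop. Its invariant measure is uniform. Its mixing time depends on the arithmetic of the lengths, but we will see that $\tces\le24N$ always. So the chain is abelian at times much larger than $N\log N$, whatever the number and the lengths of the loops. For suitable lengths, this is not yet true at time $cN\log N$.

\begin{thm}\label{loopthm}
There are bouquets with arbitrarily large $\tces$, and times $t\ge c\,\tces\log\tces$, with the following property. For every finite abelian group $G$, every coupling of $\mu$ with the uniform distribution on $G$, and every transition matrix $K$ of a random walk on $G$, we have $\|P^t-K\|_1\ge2/5$.
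\end{thm}

Here the matrices are extended to the coupling just as for a clock. The proof, in Section \ref{loopproof}, shows that $P^t$ is far from commuting with its adjoint.

\subsection{Products of prime cycles}\label{primesec}
Let $p_1<\cdots<p_r$ be the first $r$ primes and let $\ms:=\Z_{p_1}\times\cdots\times\Z_{p_r}$. At each step, each coordinate is independently increased by one with probability $1-\beta$, and is replaced by a uniform value with probability $\beta$. These chains show that Theorem \ref{mainthm} fails for $T=C\tau$, because its consequence \eqref{period} fails.

\begin{thm}\label{primethm}
There are chains of this form with arbitrarily large $\tau$ such that $\|P^{t+q}-P^t\|_\op\ge1/2$ for all $1\le q\le\tau^2$ and all $t\le c\,\tau\log\tau/\log\log\tau$.
\end{thm}

Theorem \ref{primethm} is proved in Section \ref{primeproof}. We do not know the best power of the logarithm in Theorem \ref{mainthm}, nor whether the factor $\min\{j,\log(2m)\}$ is needed in \eqref{tv1}.

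\section{Proofs}\label{proofsec}
\subsection{Two general lemmas}
Both main theorems rest on the two lemmas of this subsection. The first builds a clock from any observable on which the chain acts nearly as an isometry. Let $\mm$ be a metric space whose metric $\rho$ is allowed to take the value $\infty$, and let $\sigma$ be a bijective isometry of $\mm$.

\begin{lmm}\label{clocklmm}
Let $\Phi:\ms\to\mm$ and let $m\ge1$ be an integer. Suppose that
\begin{enumerate}
\item[(a)] $\E\,\rho(\Phi(X_a),\sigma^a\Phi(X_0))^2\le1$ for $0\le a\le4m$;
\item[(b)] for some random time $J\in[m,2m]$ independent of the chain, the law of $(\Phi(X_0),\Phi(X_J))$ is within total variation distance $1/4$ of the product of its marginals;
\item[(c)] $\|g-\mu g\|\le2\max_{0\le a\le2m}\|g(X_a)-g(X_0)\|$ for all $g:\ms\to\R$.
\end{enumerate}
Then there are an integer $q\in[2m,4m]$, a point $o\in\mm$ and a map $\vartheta:\ms\to\{0,\ldots,q-1\}$ such that
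\[
\rho(\sigma^qo,o)\le20,\qquad\E\,\rho(\Phi(X_0),\sigma^{\vartheta(X_0)}o)^2\le C.
\]
\end{lmm}

\begin{proof}
Write $y\to y'$ if $\rho(y',\sigma^ay)\le10$ for some integer $a\in[m,2m]$. By (a), we have $\Phi(X_0)\to\Phi(X_J)$ with probability at least $0.99$. Let $Y,Y'$ be independent copies of $\Phi(X_0)$. By (b), $\P(Y\to Y')\ge0.74$, and so by symmetry $\P(Y\to Y'\text{ and }Y'\to Y)\ge0.48$. Fix $o$ such that
\[
\P(o\to Y'\text{ and }Y'\to o)\ge0.48.
\]
In particular there are $y\in\mm$ and $a,a'\in[m,2m]$ with $\rho(y,\sigma^ao)\le10$ and $\rho(o,\sigma^{a'}y)\le10$. Then $q:=a+a'$ satisfies $\rho(\sigma^qo,o)\le20$.

Let $h(y):=\min_{0\le b<q}\rho(y,\sigma^bo)$. Then $h(\sigma^ay)\le h(y)+20$ for all $y$ and all $|a|\le q$, and $h(y)\le30$ whenever $o\to y$. Take any $N>0$ and put $g:=\min\{h\circ\Phi,N\}$. For $0\le a\le2m$,
\[
|g(X_a)-g(X_0)|\le\rho(\Phi(X_a),\sigma^a\Phi(X_0))+20,
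\]
so (a) and (c) give $\|g-\mu g\|\le42$. Since $\mu(g\le30)\ge0.48$, it follows that $\|g\|\le C$. Now let $N\to\infty$, and let $\vartheta(x)$ attain the minimum in $h(\Phi(x))$.
\end{proof}

Given $q$ and $\vartheta$ as above, let $U$ be uniform on $\{0,\ldots,q-1\}$ and independent of the chain. Our clock will always be the law of
\begin{equation}\label{clockdef}
(X,\Theta):=(X_U,\ \vartheta(X_0)+U\bmod q).
\end{equation}
It has the required marginals, because the chain is stationary and $U$ is independent of it.

The second lemma shows that if the passage of time acts like the rotation of a clock, then the phase performs a random walk. For any clock, and for $t\ge0$ and $0\le a\le q$, define
\[
B_{t,a}:=P^{t+a}-R^aP^t,\qquad B'_{t,a}:=(P^*)^{t+a}-R^{-a}(P^*)^t.
\]
Write $|\cdot|_1$ for the $\ell^1$ norm of a signed measure, and let $\|A\|_\row^2:=\sum_z\pi(z)|A(z,\cdot)|_1^2$. Then $\|A^*\|_1=\|A\|_1\le\|A\|_\row$. Multiplying on either side by a transition matrix that preserves $\pi$ does not increase $\|\cdot\|_1$. Moreover,
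\begin{equation}\label{rowcol}
\|AB\|_1\le\sum_z\pi(z)|A^*(z,\cdot)|_1|B(z,\cdot)|_1\le\|A^*\|_\row\|B\|_\row.
\end{equation}

\begin{lmm}\label{walklmm}
Fix a clock, an integer $s\ge1$ and a number $\ve>0$.
\begin{enumerate}
\item[(i)] Suppose that $\sum_{i\ge1}\|B_{is,a}f\|^2\le\ve^2\|f\|^2$ for all $a$ and $f$, and likewise for $B'$. Then $\|P^{js}-K_s^j\|_\op\le4\ve$ for all $j\ge1$.
\item[(ii)] Suppose that $\sum_{i\ge1}\|B_{is,a}\|_\row^2\le\ve^2$ for all $a$, and likewise for $B'$. Then $\|P^{js}-K_s^j\|_1\le(3+\min\{4j,2\log q\}^{1/2})\ve$ for all $j\ge1$.
\end{enumerate}
\end{lmm}

\begin{proof}
Write $K:=K_s$, and let $\avg_a$ denote the average over $0\le a<q$. For $g:\Z_q\to\C$,
\[
R^{-a}P^sR^ag(\theta)=\E[g(\theta+\Theta_s-\Theta_0)\mid\Theta_0=\theta-a].
\]
Since $\Theta_0$ is uniform, this gives $K=\avg_aR^{-a}P^sR^a$. Define
\[
A_t:=\avg_aR^{-a}P^{t+a},\qquad Z_a:=R^{-a}P^s-KR^{-a}.
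\]
Then $\avg_aZ_aR^a=0$, and expanding the definitions gives
\begin{align*}
P^t-A_t&=B_{t,0}-\avg_aR^{-a}B_{t,a},\\
A_s-K&=\avg_aR^{-a}(B'_{s,a})^*,\\
A_{t+s}-KA_t&=\avg_aZ_aB_{t,a}.
\end{align*}
Telescoping with the third identity,
\begin{equation}\label{telescope}
P^{js}-K^j=(P^{js}-A_{js})+K^{j-1}(A_s-K)+\avg_a\sum_{i=1}^{j-1}K^{j-1-i}Z_aB_{is,a}.
\end{equation}
In both cases of the lemma, the first two terms on the right have total norm at most $3\ve$. It remains to bound the last term.

For (i), note that $Z_a^*=(P^*)^sR^a-R^aK^*$ and $K^*=\avg_aR^{-a}(P^*)^sR^a$. Expanding the square,
\[
\avg_a\|Z_a^*w\|^2=\avg_a\|(P^*)^sR^aw\|^2-\|K^*w\|^2\le\|w\|^2-\|K^*w\|^2
\]
for every $w$. Hence $\avg_a\sum_{l\ge0}\|(K^lZ_a)^*w\|^2\le\|w\|^2$. Apply the last term of \eqref{telescope} to $f$ and take the inner product with $w$. By the Cauchy--Schwarz inequality, the result has modulus at most $\ve\|f\|\|w\|$. This proves (i).

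For (ii), let $\xi:=\Theta_s-\Theta_0$, and let $W_l$ be an independent variable with law $\nu_s^{*l}$. The row of $(K^lZ_a)^*$ at $z=(x,\theta)$ comes from a signed measure on $\Z_q$ with the same $\ell^1$ norm. That measure is the conditional law of $\theta+a-\xi-W_l$ given $(X_s,\Theta_s)=z$, minus the law of $\theta+a-W_{l+1}$. By convexity and Pinsker's inequality,
\[
\|(K^lZ_a)^*\|_\row^2\le\E\,\bigl|\delta_\xi*\nu_s^{*l}-\nu_s^{*(l+1)}\bigr|_1^2\le2\bigl(H(W_{l+1})-H(W_l)\bigr),
\]
where $H$ is Shannon entropy. The middle expression is also at most $4$. So the sum of the left side over $0\le l<j$ is at most $\min\{4j,2\log q\}$. Now (ii) follows from \eqref{rowcol} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{eigthm}}\label{eigproof}
In this subsection and the next, let
\[
n:=\lceil16\tau\rceil,\qquad\ell:=\lceil\log_2(26n)\rceil,\qquad m:=n(\ell^2+1),\qquad T_0:=\ell^2m.
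\]
Since $\tau\ge1/2$, we have $m\le C\tau\log^2(2+\tau)$ and $T_0\le C\tau\log^4(2+\tau)$. Inequality \eqref{chat} extends to complex $g$ by taking real and imaginary parts, and for this $n$ its right side is at most $\frac12\|g-\mu g\|$. Jensen's inequality and the triangle inequality then give, respectively,
\begin{equation}\label{poincare}
\biggl\|\frac1n\sum_{a=0}^{n-1}P^ag-\mu g\biggr\|\le\frac12\|g-\mu g\|,\qquad\|g-\mu g\|\le2\max_{0\le a\le n}\|g(X_a)-g(X_0)\|.
\end{equation}

For $f:\ms\to\C$ and $\omega\in\R$, define
\[
\delta_a(f,\omega):=\|f(X_a)-e^{\I\omega a}f(X_0)\|,\qquad\delta(f,\omega):=\max_{0\le a\le n}\delta_a(f,\omega).
\]
Call $\phi$ unimodular if $|\phi|=1$ everywhere. For unimodular $\phi$ and $\phi'$,
\begin{equation}\label{subadd}
\delta_a(\phi\phi',\omega+\omega')\le\delta_a(\phi,\omega)+\delta_a(\phi',\omega'),\qquad\delta_a(\phi^{-1},-\omega)=\delta_a(\phi,\omega).
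\end{equation}
Call a real number \emph{small} if it is within $1/(4n)$ of $2\pi\Z$.

\begin{lmm}\label{modlmm}
If $\|f\|=1$, then $\||f|-1\|\le4\delta(f,\omega)$ for every $\omega$. If $\phi$ is unimodular and $\omega$ is small, then $\|\phi-\alpha\|\le8\delta(\phi,\omega)$ for some constant $\alpha$ of modulus one.
\end{lmm}

\begin{proof}
By \eqref{poincare}, $\||f|-\mu|f|\|\le2\delta(f,\omega)$. The left side also bounds $1-\mu|f|$, which proves the first claim.

For the second, let $g:=\phi-\mu\phi$. Centering a random variable does not increase its norm, so $\delta(g,\omega)\le\delta(\phi,\omega)$. Since $|e^{\I\omega a}-1|\le1/4$ for $a\le n$, \eqref{poincare} gives $\|g\|\le2\delta(\phi,\omega)+\frac12\|g\|$. Thus $\|g\|\le4\delta(\phi,\omega)$. The claim follows because $1-|\mu\phi|\le\|g\|$.
\end{proof}

Write an eigenvalue of $P$ as $\lambda=(1-D)e^{\I\omega}$, where $D=D_\lambda:=1-|\lambda|$. Call $f$ a \emph{$\lambda$-mode} if $\|f\|=1$ and either $Pf=\lambda f$ or $P^*f=\bar\lambda f$. In both cases $\langle P^af,f\rangle=\lambda^a$, and therefore
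\begin{equation}\label{mode}
\delta_a(f,\omega)^2=2-2|\lambda|^a\le2aD.
\end{equation}

\begin{lmm}\label{roundlmm}
For every $\lambda$-mode $f$ there is a unimodular function $\phi$, taking at most $26n$ values, such that $\|f-\phi\|^2\le CnD$ and $\delta_a(\phi,\omega)^2\le C(a+n)D$ for all $a\ge0$.
\end{lmm}

\begin{proof}
Let $\phi_0:=f/|f|$, with $\phi_0:=1$ where $f=0$. By Lemma \ref{modlmm} and \eqref{mode}, both $\|f-\phi_0\|$ and $\delta(\phi_0,\omega)$ are at most $C\sqrt{nD}$. By Dirichlet's approximation theorem, $b\omega$ is small for some integer $1\le b\le26n$. By \eqref{subadd} and Lemma \ref{modlmm}, $\|\phi_0^b-\alpha\|\le Cb\sqrt{nD}$ for some $\alpha$ of modulus one. Let $\phi(x)$ be a $b$th root of $\alpha$ nearest to $\phi_0(x)$. Comparing arcs with chords gives $|\phi-\phi_0|\le2|\phi_0^b-\alpha|/b$. This proves the first bound, and the second follows from it and \eqref{mode}.
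\end{proof}

We now construct the clock. Go through the distinct eigenvalues in order of nondecreasing $D$. Keep an eigenvalue unless its argument differs by a small number from some combination, with coefficients in $\{0,\pm1\}$, of the arguments already kept. Let $(1-D_i)e^{\I\omega_i}$, $1\le i\le r$, be the eigenvalues that are kept. The $2^r$ subset sums of the $\omega_i$ are more than $1/(4n)$ apart modulo $2\pi$, so $2^r\le26n$ and $r\le\ell$. For each $i$, choose a mode of the $i$th eigenvalue, and let $\phi_i$ be given by Lemma \ref{roundlmm}.

Let $\mm$ be the product of $r$ unit circles, and define
\[
\Phi:=(\phi_i)_{i\le r},\qquad\sigma y:=(e^{\I\omega_i}y_i)_{i\le r},\qquad\rho(y,y')^2:=\frac1{C_1\ell m}\sum_{i=1}^r\frac{|y_i-y_i'|^2}{D_i}.
\]
Here $0/0:=0$ and $u/0:=\infty$ for $u>0$. We check the hypotheses of Lemma \ref{clocklmm}. Condition (a) holds by Lemma \ref{roundlmm} if $C_1$ is a large universal constant, and (c) holds by \eqref{poincare}. For (b), let $J$ be $m$ plus a sum of $\ell^2+1$ independent uniform elements of $\{0,\ldots,n-1\}$. By \eqref{poincare}, for all $E,E'\subseteq\ms$,
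\[
|\P(X_0\in E,\,X_J\in E')-\mu(E)\mu(E')|\le2^{-\ell^2-1}\sqrt{\mu(E)\mu(E')}.
\]
The map $\Phi$ has at most $(26n)^r\le2^{\ell^2}$ level sets. So the sum of the right side over all pairs of level sets is at most $1/2$, which gives (b).

Let $q$, $o$ and $\vartheta$ be given by Lemma \ref{clocklmm}, and define the clock by \eqref{clockdef}. Let $\eta_i$ be a multiple of $2\pi/q$ nearest to $\omega_i$, and let $\chi_i(a):=e^{\I\eta_ia}$. Then $q|\omega_i-\eta_i|\le2|e^{\I q\omega_i}-1|$. Hence the two conclusions of Lemma \ref{clocklmm} imply that
\begin{equation}\label{basis}
\sum_{i=1}^r\frac{u_i^2}{D_i}\le C\ell m,\qquad\text{where }u_i:=q|\omega_i-\eta_i|+\|\phi_i-o_i\,\chi_i\circ\vartheta\|.
\end{equation}

Now take any eigenvalue $\lambda=(1-D)e^{\I\omega}$. By the greedy construction, $\omega=\sum_i\ve_i\omega_i+\zeta$, where $\zeta$ is small, $\ve_i\in\{0,\pm1\}$, and $\ve_i=0$ unless $D_i\le D$. Fix such a representation and put $\chi_\lambda:=\prod_i\chi_i^{\ve_i}$. By \eqref{basis} and the Cauchy--Schwarz inequality,
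\begin{equation}\label{basis2}
\sum_i|\ve_i|u_i\le C\sqrt{T_0D}.
\end{equation}
Let $f$ be any $\lambda$-mode, let $\phi$ be given by Lemma \ref{roundlmm}, and put $\psi:=\phi\prod_i\phi_i^{-\ve_i}$. By \eqref{subadd}, for $0\le a\le q$,
\[
\delta_a(\psi,\zeta)\le C(r+1)\sqrt{mD}\le C\sqrt{T_0D}.
\]
By Lemma \ref{modlmm}, $\|\psi-\alpha'\|\le C\sqrt{T_0D}$ for some $\alpha'$ of modulus one. Consequently, for $0\le a\le q$,
\[
|e^{\I\zeta a}-1|=\delta_a(\alpha',\zeta)\le\delta_a(\psi,\zeta)+2\|\psi-\alpha'\|\le C\sqrt{T_0D}.
\]
Also, $|\lambda^a-e^{\I\omega a}|\le\min\{1,qD\}\le\sqrt{qD}$. Combining these bounds with \eqref{basis2}, we get a universal constant $C_2$ and a number $\alpha$ of modulus one such that
\begin{equation}\label{char}
\|\alpha f-\chi_\lambda\circ\vartheta\|^2\le C_2T_0D,\qquad\max_{0\le a\le q}|\lambda^a-\chi_\lambda(a)|^2\le C_2T_0D.
\end{equation}
Note that the same character $\chi_\lambda$ works for all $\lambda$-modes. Finally,
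\begin{equation}\label{split}
\alpha f(X)-\chi_\lambda(\Theta)=\alpha\bigl(f(X_U)-\chi_\lambda(U)f(X_0)\bigr)+\chi_\lambda(U)\,(\alpha f-\chi_\lambda\circ\vartheta)(X_0).
\end{equation}
By \eqref{mode} and \eqref{char}, both terms on the right have norm at most $C\sqrt{T_0D}$. This proves Theorem \ref{eigthm}.

\subsection{Proof of Theorem \ref{mainthm}}\label{mainproof}
We keep the clock constructed above. Since $P$ need not be normal, two further facts are needed: the eigenfunctions near the unit circle are nearly orthogonal, and they account for everything that decays slowly. We begin by showing that an approximate eigenfunction overlaps with a true one.

\begin{lmm}\label{quasilmm}
There is a universal constant $c_1>0$ with the following property. If $|z|=1$, $\|h\|=1$ and $\|(z-P)h\|\le c_1/n$, then $P^*$ has a unit eigenvector $g$ with $|\langle h,g\rangle|\ge1/2$.
\end{lmm}

\begin{proof}
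Let $L:=I-\bar zP$ and $\gamma_0:=1/(800n)$. We claim that every two-dimensional subspace of $L^2(\mu)$ contains a unit vector $u$ with $\|Lu\|>\gamma_0$. Suppose that some such subspace does not. Writing $z=e^{\I\omega}$, each unit vector $u$ in it satisfies
\[
\delta_a(u,\omega)^2=2\operatorname{Re}\langle u-\bar z^aP^au,u\rangle\le2a\|Lu\|\le1/400\qquad(0\le a\le n).
\]
By Lemma \ref{modlmm}, $\||u|-1\|\le1/5$, and so $\mu\bigl||u|^2-1\bigr|\le2/5$. Let $v,v'$ be an orthonormal basis of the subspace, and put $u_k:=(v+\I^kv')/\sqrt2$. The pointwise identity
\[
v\,\overline{v'}=\frac12\sum_{k=0}^3\I^k(|u_k|^2-1)
\]
gives $\mu|vv'|\le4/5$. But $\mu|vv'|=1-\frac12\||v|-|v'|\|^2\ge23/25$. This contradiction proves the claim.

Let $\ve>0$ be a small universal constant, and put $\beta:=\ve\gamma_0$ and $c_1:=\ve^2/800$. Since $\operatorname{Re}\langle Lu,u\rangle\ge0$, we have $\|(I+\beta^{-1}L)u\|^2\ge\|u\|^2+\beta^{-2}\|Lu\|^2$ for all $u$. So $M:=(I+\beta^{-1}L)^{-1}$ is a contraction, and by the claim its second-largest singular value is at most $\ve$. Also $\|Mh-h\|=\beta^{-1}\|MLh\|\le\ve$. Thus $M$ is within $\ve$ of a rank one contraction that moves $h$ by at most $2\ve$. It follows that $\|M-\Pi_h\|_\op\le C\sqrt\ve$, where $\Pi_h$ is the orthogonal projection onto $h$.

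If $\ve$ is small enough, the Riesz projection of $M^*$ for the circle of radius $1/2$ about $1$ is therefore defined and lies within $1/4$ of $\Pi_h$. So it has rank one, and it maps $h$ to an eigenvector of $M^*$ at distance at most $1/4$ from $h$. Eigenvectors of $M^*$ are eigenvectors of $P^*$, and normalizing this one gives $g$.
\end{proof}

Let $T_1:=\max\{100C_2,1/c_1\}\,T_0$, and let $\Lambda$ be the set of eigenvalues with $D_\lambda\le1/T_1$. For $\lambda\in\Lambda$, choose unit vectors with $Pf_\lambda=\lambda f_\lambda$ and $P^*g_\lambda=\bar\lambda g_\lambda$, multiplied by constants so that both satisfy \eqref{char} with $\alpha=1$.

For $\lambda\in\Lambda$, \eqref{char} shows that every $\lambda$-mode is within $1/10$ of a unimodular multiple of $\chi_\lambda\circ\vartheta$. So any two such modes with the same character have inner product of modulus at least $1/2$. This has three consequences. First, $|\langle f_\lambda,g_\lambda\rangle|\ge1/2$. Second, $g_\lambda$ spans the $\bar\lambda$-eigenspace of $P^*$. Third, since $\langle f_\lambda,g_{\lambda'}\rangle=0$ for $\lambda\ne\lambda'$, the characters $\chi_\lambda$ for $\lambda\in\Lambda$ are distinct.

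For a complex vector $b=(b_\lambda)_{\lambda\in\Lambda}$, write $|b|^2:=\sum|b_\lambda|^2$ and $[b]^2:=T_1\sum D_\lambda|b_\lambda|^2$.

\begin{lmm}\label{sumlmm}
If $F=\sum b_\lambda f_\lambda$, then $\|F\|\le e|b|$, and $\|P^aF-R^aF\|\le C[b]$ for $0\le a\le q$. The same holds with $g_\lambda$, $P^*$ and $R^{-1}$ in place of $f_\lambda$, $P$ and $R$.
\end{lmm}

\begin{proof}
Take $\lambda\in\Lambda$ and let $w:=\lambda/\chi_\lambda(1)$. By \eqref{char}, $|w^a-1|\le1/10$ for $0\le a\le q$. By induction, the principal logarithms satisfy $\log w^a=a\log w$ in this range. Thus $\lambda^u=\chi_\lambda(u)e^{\kappa_\lambda u/q}$ for all $u\in\Z$, where $\kappa_\lambda:=\log w^q$ has modulus at most one. Expand the exponential in a power series and use the orthogonality of the characters. For any vectors $v_\lambda$ in a Hilbert space and either choice of sign, this gives
\begin{equation}\label{sieve}
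\biggl(\frac1q\sum_{u=0}^{q-1}\Bigl\|\sum_\lambda\lambda^{\pm u}v_\lambda\Bigr\|^2\biggr)^{1/2}\le\sum_{k\ge0}\frac1{k!}\Bigl(\sum_\lambda\|\kappa_\lambda^kv_\lambda\|^2\Bigr)^{1/2}\le e\Bigl(\sum_\lambda\|v_\lambda\|^2\Bigr)^{1/2}.
\end{equation}
Since $F=P^u\sum\lambda^{-u}b_\lambda f_\lambda$ for each $u\ge0$, and $P$ is a contraction, we get $\|F\|\le e|b|$.

Let $\xi_\lambda:=f_\lambda(X_1)-\lambda f_\lambda(X_0)$, so that $\|\xi_\lambda\|^2=1-|\lambda|^2\le2D_\lambda$. For $a\le q$, orthogonality of martingale increments, stationarity and \eqref{sieve} give
\[
\|F(X_a)-P^aF(X_0)\|^2=\sum_{u=0}^{a-1}\Bigl\|\sum_\lambda\lambda^ub_\lambda\xi_\lambda\Bigr\|^2\le2e^2q\sum_\lambda D_\lambda|b_\lambda|^2\le C[b]^2.
\]
By the first assertion and \eqref{char}, we also have $\|\sum b_\lambda(\lambda^a-\chi_\lambda(a))f_\lambda\|\le C[b]$. Therefore
\begin{equation}\label{transport}
\Bigl\|\sum_\lambda b_\lambda\bigl(f_\lambda(X_a)-\chi_\lambda(a)f_\lambda(X_0)\bigr)\Bigr\|\le C[b]\qquad(0\le a\le q).
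\end{equation}

Let $G:=\sum b_\lambda\chi_\lambda$. Write \eqref{split} for $f_\lambda$, multiply by $b_\lambda$ and sum over $\lambda$. The first terms are bounded by \eqref{transport}. The second terms are orthogonal to each other, since $U$ is uniform and independent of $X_0$, and they are bounded by \eqref{char}. Hence $\|F-G\|\le C[b]$ in $L^2(\pi)$. Now
\[
P^aF-R^aF=\sum_\lambda b_\lambda\lambda^a(f_\lambda-\chi_\lambda)+\sum_\lambda b_\lambda(\lambda^a-\chi_\lambda(a))\chi_\lambda+R^a(G-F).
\]
The first and third terms have norm at most $C[b]$ by what we just proved, and the second by \eqref{char}.

For the $g_\lambda$, apply the first two paragraphs to the reversed chain, with $\bar\lambda$ and $\bar\chi_\lambda$ in place of $\lambda$ and $\chi_\lambda$. This gives the first assertion, and bounds the norm of $\sum b_\lambda(g_\lambda(X_0)-\bar\chi_\lambda(a)g_\lambda(X_a))$ by $C[b]$. Replacing $b_\lambda$ by $b_\lambda\chi_\lambda(a)$ yields \eqref{transport} for the $g_\lambda$. The last paragraph then applies as before, using $R^{-a}\chi_\lambda=\bar\chi_\lambda(a)\chi_\lambda$.
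\end{proof}

Let $V$ be the space of functions on $\ms$ that are orthogonal to $g_\lambda$ for all $\lambda\in\Lambda$. It is invariant under $P$.

\begin{lmm}\label{decaylmm}
For all $h\in V$ and $s\ge1$, we have $\sum_{i\ge1}\|P^{is}h\|^2\le C(T_1/s)\|h\|^2$.
\end{lmm}

\begin{proof}
We first show that
\begin{equation}\label{resolvent}
\|(z-P)h\|\ge\frac{\|h\|}{2T_1}\qquad\text{for all }h\in V\text{ and }|z|=1.
\end{equation}
Suppose that this fails for a unit vector $h$. Since $T_1\ge n/c_1$, Lemma \ref{quasilmm} gives a unit vector $g$ with $P^*g=\bar\lambda g$ and $|\langle h,g\rangle|\ge1/2$. The identity $(z-\lambda)\langle h,g\rangle=\langle(z-P)h,g\rangle$ shows that $|z-\lambda|\le1/T_1$. So $\lambda\in\Lambda$ and $g$ is a multiple of $g_\lambda$, which contradicts $h\in V$.

Let $N:=\lceil7T_1\rceil$. Put $v_t:=\min\{t,2N-t\}P^th$ for $0\le t\le2N$, and $v_t:=0$ for other $t\in\Z$. The transform $\sum_tz^{-t}(v_{t+1}-Pv_t)$ equals $(z-P)\sum_tz^{-t}v_t$. By Parseval's identity and \eqref{resolvent},
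\[
2N\|h\|^2\ge\sum_t\|v_{t+1}-Pv_t\|^2\ge\frac1{4T_1^2}\sum_t\|v_t\|^2\ge\frac{N^3}{6T_1^2}\|P^{2N}h\|^2.
\]
Thus $\|P^{2N}h\|\le\frac12\|h\|$ on $V$, and so $\sum_{t\ge1}\|P^th\|^2\le CT_1\|h\|^2$. The lemma follows because $\|P^th\|$ is nonincreasing in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We verify the hypothesis of Lemma \ref{walklmm}(i). Since $B_{t,a}f$ depends only on the conditional expectation of $f$ given $X$, we may take $f$ to be a function on $\ms$. Put $b_\lambda:=\langle f,g_\lambda\rangle/\langle f_\lambda,g_\lambda\rangle$, so that $h:=f-\sum b_\lambda f_\lambda$ lies in $V$. By duality, Lemma \ref{sumlmm} gives $\sum|\langle f,g_\lambda\rangle|^2\le e^2\|f\|^2$. Hence $|b|\le C\|f\|$ and $\|h\|\le C\|f\|$. Applying Lemma \ref{sumlmm} to the coefficients $b_\lambda\lambda^t$, we get
\[
\|B_{t,a}f\|^2\le CT_1\sum_\lambda D_\lambda|\lambda|^{2t}|b_\lambda|^2+C\|P^th\|^2.
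\]
Now $\sum_{i\ge1}D(1-D)^{2is}\le1/(2s)$ for every $D\in[0,1]$. Together with Lemma \ref{decaylmm}, this gives
\[
\sum_{i\ge1}\|B_{is,a}f\|^2\le C(T_1/s)\|f\|^2.
\]
The term $i=1$ proves \eqref{main2}. The reversed chain has the same relaxation time, so Lemmas \ref{quasilmm} and \ref{decaylmm} hold for it, with the roles of $f_\lambda$ and $g_\lambda$ exchanged. The last display therefore also holds for $B'$, and Lemma \ref{walklmm}(i) gives \eqref{main1}.
\end{proof}

\subsection{Proof of Theorem \ref{tvthm}}\label{tvproof}
From now on, $m:=\tces$ and $Q:=\frac1m\sum_{b=0}^{m-1}P^b$. We will apply Lemma \ref{clocklmm} to the map that sends a state to the sequence of all its past and future distributions. The following lemma supplies condition (a).

\begin{lmm}\label{entlmm}
For every $a\ge0$,
\[
\sum_{t\ge0}\E\,|P^t(X_a,\cdot)-P^{t+a}(X_0,\cdot)|_1^2\le C(a+m)\log(2m).
\]
The same bound, with the same $m$, holds for $\sum_{t\ge0}\E\,|(P^*)^t(X_0,\cdot)-(P^*)^{t+a}(X_a,\cdot)|_1^2$.
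\end{lmm}

\begin{proof}
Let $p_t(x,y):=P^t(x,y)/\mu(y)$. We first show that $p_t$ has little mass above the level $2m$. Fix $x$ and let $w(y):=\min\{1,\mu(y)/Q(x,y)\}$. Then $\sum_yQ(x,y)w(y)\ge3/4$, so for some $b<m$ the measure $P^b(x,y)w(y)$ has mass at least $3/4$. This measure is dominated by $m\mu$, and it remains so after $m-b$ further steps. Thus $P^m=G+H$ with nonnegative matrices, where $G(x,y)\le m\mu(y)$ and the row sums of $H$ are at most $1/4$. In the expansion
\[
P^{km}=\sum_{i=0}^{k-1}H^iGP^{(k-1-i)m}+H^k,
\]
the rows of the sum over $i$ are dominated by $2m\mu$. It follows that
\begin{equation}\label{tail}
r_t(x):=\sum_y\mu(y)(p_t(x,y)-2m)_+\quad\text{satisfies}\quad\mu(r_t^2)\le\mu r_t\le4^{-\lfloor t/m\rfloor}.
\end{equation}

Let $\psi(u):=u\log u$ for $0\le u\le2m$, and continue $\psi$ along its tangent line for $u>2m$. Then $\psi$ is convex, $\psi(1)=0$, and $\psi(u)\le u(1+\log(2m))$. So
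\[
\Psi_t:=\sum_{x,y}\mu(x)\mu(y)\psi(p_t(x,y))\in[0,1+\log(2m)].
\]
Write $\hat u:=\min\{u,2m\}$. For $u>0$ and $v\ge0$,
\[
\psi(v)-\psi(u)-\psi'(u)(v-u)=\int_{\hat u}^{\hat v}\frac{v-w}{w}\,dw\ge\hat v\log\frac{\hat v}{\hat u}-\hat v+\hat u\ge\bigl(\sqrt{\hat v}-\sqrt{\hat u}\bigr)^2.
\]
Apply this with $v(y):=p_t(X_a,y)$ and $u(y):=p_{t+a}(X_0,y)$, noting that $v(y)=0$ almost surely where $u(y)=0$. Since $u(y)=\E[v(y)\mid X_0]$, the linear term has mean zero, and we get
\[
\E\sum_y\mu(y)\bigl(\sqrt{\hat v(y)}-\sqrt{\hat u(y)}\bigr)^2\le\Psi_t-\Psi_{t+a}.
\]
Both $u$ and $v$ are probability densities, so the Cauchy--Schwarz inequality gives $\E(\mu|\hat v-\hat u|)^2\le4(\Psi_t-\Psi_{t+a})$. The sum of the right side over $t$ is at most $4a(1+\log(2m))$. Since
\[
\mu|v-u|\le\mu|\hat v-\hat u|+r_t(X_a)+r_{t+a}(X_0),
\]
the first claim follows from \eqref{tail}. Time reversal replaces $p_t(x,y)$ by $p_t(y,x)$. This changes neither $\Psi_t$ nor $\mu r_t$, so the same argument proves the second claim.
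\end{proof}

\begin{proof}[Proof of Theorem \ref{tvthm}]
Let $\mm$ be the set of sequences $y=(y_t)_{t\in\Z}$ of probability measures on $\ms$, with
\[
(\sigma y)_t:=y_{t+1},\qquad\rho(y,y')^2:=\frac1\kappa\sum_{t\in\Z}|y_t-y_t'|_1^2,\qquad\kappa:=C_3m\log(2m).
\]
For $t\ge0$, put $\Phi(x)_t:=P^t(x,\cdot)$ and $\Phi(x)_{-t}:=(P^*)^t(x,\cdot)$. In the sum defining $\rho(\Phi(X_a),\sigma^a\Phi(X_0))^2$, the terms with $t\ge0$ and the terms with $t\le-a$ are controlled by the two parts of Lemma \ref{entlmm}. There are at most $a$ other terms, each at most $4$. So condition (a) of Lemma \ref{clocklmm} holds if $C_3$ is large enough.

Let $J$ be uniform on $\{m,\ldots,2m-1\}$. From any starting state, the law of $X_J$ is within $1/4$ of $\mu$, which gives (b). It also shows that the laws of $X_J$ from any two states $x,x'$ share a common part of mass at least $1/2$. For real $g$, let $e(x):=\E[(g(X_J)-g(X_0))^2\mid X_0=x]$. Integrating over the common part gives $(g(x)-g(x'))^2\le4e(x)+4e(x')$. Averaging over $x$ and $x'$ yields $\|g-\mu g\|^2\le4\mu e$, which gives (c).

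Let $q$, $o$ and $\vartheta$ be given by Lemma \ref{clocklmm}, and define the clock by \eqref{clockdef}. Represent $\Theta$ in $\{0,\ldots,q-1\}$. Then
\[
\rho(\Phi(X),\sigma^\Theta o)\le\rho(\Phi(X_U),\sigma^U\Phi(X_0))+\rho(\Phi(X_0),\sigma^{\vartheta(X_0)}o)+20,
\]
so $\E\,\rho(\Phi(X),\sigma^\Theta o)^2\le C$. Take $|a|\le q$, let $\Theta':=\Theta+a\bmod q$, and given $(X,\Theta)$, draw $X'$ from $\pi(\cdot\mid\Theta')$. Then $(X',\Theta')$ also has law $\pi$, and $\rho(\sigma^{\Theta+a}o,\sigma^{\Theta'}o)\le20$. By the triangle inequality,
\begin{equation}\label{resample}
\E\,\rho(\sigma^a\Phi(X),\Phi(X'))^2\le C.
\end{equation}

For $a,t\ge0$, the row of $B_{t,a}$ at $(X,\Theta)$ has the same $\ell^1$ norm as
\[
\E[P^{t+a}(X,\cdot)-P^t(X',\cdot)\mid X,\Theta].
\]
So the coordinates $t\ge0$ in \eqref{resample} give $\sum_{t\ge0}\|B_{t,a}\|_\row^2\le C\kappa$. Since $B_{t+1,a}=B_{t,a}P$, the summands are nonincreasing, and hence
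\[
\sum_{i\ge1}\|B_{is,a}\|_\row^2\le C\kappa/s.
\]
Using $-a$ and the coordinates $t\le0$ in \eqref{resample}, we get the same bound for $B'$. The term $i=1$ proves \eqref{tv2}, and Lemma \ref{walklmm}(ii) proves \eqref{tv1}.
\end{proof}

\subsection{Proof of Corollary \ref{profcor}}\label{profproof}
Let $d_x(t):=\|P^t(x,\cdot)-\mu\|_\TV$ and $d_\mu(t):=\sum_x\mu(x)d_x(t)$. Let $\Pi$ be the matrix all of whose rows equal $\pi$. Then $d_\mu(t)=\frac12\|P^t-\Pi\|_1$ and $\|\nu_s^{*j}-\upsilon\|_\TV=\frac12\|K_s^j-\Pi\|_1$. By \eqref{tv1}, the corollary holds with $d_\mu$ in place of $d$. It remains to compare the two.

The function $d_x$ is nonincreasing, and $d_x(t+a)\le\sum_yP^a(x,y)d_y(t)$. For $k\ge1$, the matrix $Q^k$ is a mixture of powers $P^a$ with $a\le km$, and its rows are within $2^{-k}$ of $\mu$ in total variation. Therefore
\[
d(t+km)\le\max_x\sum_yQ^k(x,y)d_y(t)\le d_\mu(t)+2^{-k}.
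\]
Next, $\|R^aP^t-\Pi\|_1$ does not depend on $a$, because multiplication by $R^{\pm1}$ cannot increase it. So \eqref{tv2}, with $a=0$ and $a=m$, gives $d_\mu(t)-d_\mu(t+m)\le C\sqrt{m\log(2m)/t}$. For $s\ge2km$ we conclude that
\[
0\le d(js)-d_\mu(js)\le2^{-k}+Ck\sqrt{m\log(2m)/s}.
\]
Choosing first $k$ and then $C(\ve)$ large enough completes the proof.

\subsection{Proof of Theorem \ref{loopthm}}\label{loopproof}
We first bound $\tces$ for any bouquet. Run the chain for $n$ steps from any state, and set aside the at most $2N$ steps before it first enters a new loop. The expected number of remaining visits to $(i,a)$ is $1/k$ times the expected number of loop entrances before time $n-a$. As $(i,a)$ varies, this changes by at most $2/k$, and there are at most $2Nk$ states. So the expected occupation measure is a multiple of $\mu$ plus a nonnegative measure of mass at most $6N$. This gives $\tces\le24N$. If $k\ge3$, then also $\tces>N$, since from $(i,0)$ the chain stays for $N$ steps on a loop of measure at most $2/k$.

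Now take $k\ge200$ and $N:=17^k$. There are at most $2^k\binom{3k}{k}\le16^k$ vectors $v\in\Z^k$ with $|v|_1\le2k$. If the lengths are chosen independently and uniformly from $(N,2N]$, then each nonzero $v$ satisfies $\sum v_lL_l=0$ with probability at most $1/N$. So we may fix the lengths so that the sums $\sum v_lL_l$ with $|v|_1\le k$ are all distinct. Let $t:=\lfloor kN/100\rfloor$, so that $t\ge c\,\tces\log\tces$. In $t$ steps, forward or backward in time, the chain leaves its initial loop and enters at most $k/50$ new loops, whose labels are drawn independently and uniformly.

Let $E$ be the set of pairs $((i,a),(i',a'))$ such that $a-a'=\sum v_lL_l$ for some $v$ with $|v|_1\le k$ and $v_i\ge1$. We estimate the probability of $E$ under two laws.

First, draw $(i,a)$ from $\mu$, run $t$ steps forward, and then run $t$ steps of the reversed chain to reach $(i',a')$. Then $a-a'$ is the total length of the loops left on the way forward, which include loop $i$, minus the total length of the loops entered on the way back. So $E$ occurs unless the backward run enters loop $i$. Thus $E$ has probability at least $49/50$.

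Second, run backward and then forward. Equivalently, let $(i,a)$ and $(i',a')$ be the endpoints of two independent forward runs from a common stationary state. Then $a-a'$ is the total length of the new loops completed by the second run, minus the same quantity for the first run. By uniqueness of the representation, $E$ can occur only if the second run enters loop $i$. Thus $E$ has probability at most $1/50$.

It follows that
\[
\|P^t(P^*)^t-(P^*)^tP^t\|_1\ge2\cdot\frac{48}{50}.
\]
This norm is unchanged when the matrices are extended to a coupling. On the other hand $KK^*=K^*K$, since $G$ is abelian, so the left side is at most $4\|P^t-K\|_1$. This proves the theorem.

\subsection{Proof of Theorem \ref{primethm}}\label{primeproof}
Let $k$ be a large integer, and take $r:=10k$, $p:=p_r$ and $\beta:=p^{-k}/k$. The characters of $\ms$ form an orthonormal basis of eigenfunctions, with eigenvalues
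\[
\lambda_v=(1-\beta)^{w}\exp\biggl(2\pi\I\sum_{i=1}^r\frac{v_i}{p_i}\biggr),\qquad v\in\ms,
\]
where $w$ is the number of nonzero coordinates of $v$. Hence $1/\tau=\min_{v\ne0}|1-\lambda_v|$.

If $1\le w\le k$, then $\sum v_i/p_i$ is at distance at least $p^{-k}$ from $\Z$, and so $|1-\lambda_v|\ge p^{-k}$. If $w>k$, then $|1-\lambda_v|\ge1-(1-\beta)^k\ge p^{-k}/2$. Thus
\[
\tau\le2p^k=\frac2{k\beta}.
\]
The eigenvalue $(1-\beta)e^{2\pi\I/p}$ shows that $\tau\to\infty$ as $k\to\infty$. Since $p\le r^2$, we have $\log\tau\le Ck\log k$, and so $k\ge c\log\tau/\log\log\tau$. For large $k$ we also have $\tau^2\le4r^{2r/5}<r!\le p_1\cdots p_r$.

Therefore any $1\le q\le\tau^2$ fails to be divisible by some $p_i$. Choose $v$ supported on the $i$th coordinate such that $\operatorname{Re}(\lambda_v^q)\le0$. For $t\le k\tau/4\le1/(2\beta)$, we get
\[
\|P^{t+q}-P^t\|_\op\ge|\lambda_v|^t\,|\lambda_v^q-1|\ge(1-\beta)^t\ge\frac12.
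\]
This completes the proof.

\begin{thebibliography}{99}

\bibitem{bdky} I.~Benjamini, H.~Duminil-Copin, G.~Kozma and A.~Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.} 43 (2015).

\bibitem{bhs} G.~Blachar, J.~Hermon and J.~Salez. Cutoff on abelian groups. arXiv:2611.23180 (2026).

\bibitem{chang} M.-C.~Chang. A polynomial bound in Freiman's theorem. \emph{Duke Math. J.} 113 (2002).

\bibitem{chatterjee} S.~Chatterjee. Spectral gap of nonreversible Markov chains. \emph{Ann. Appl. Probab.} 35 (2025).

\bibitem{dlg} K.~de Leeuw and I.~Glicksberg. Applications of almost periodic compactifications. \emph{Acta Math.} 105 (1961).

\bibitem{dinwoodie} I.~H.~Dinwoodie. Expectations for nonreversible Markov chains. \emph{J. Math. Anal. Appl.} 220 (1998).

\bibitem{de} R.~J.~Duffin and J.~J.~Eachus. Some notes on an expansion theorem of Paley and Wiener. \emph{Bull. Amer. Math. Soc.} 48 (1942).

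\bibitem{el} A.~Eberle and F.~L\"orler. Relaxation times of non-reversible Markov processes. arXiv:2607.10801 (2026).

\bibitem{hermon} J.~Hermon. Relaxation times are stationary hitting times of large sets. arXiv:2304.05878 (2023).

\bibitem{huangli} D.~Huang and X.~Li. Bernstein-type inequalities for Markov chains and Markov processes: a simple and robust proof. arXiv preprint (2024).

\bibitem{kv} V.~A.~Kaimanovich and A.~M.~Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.} 11 (1983).

\bibitem{lly} A.~Lasota, T.-Y.~Li and J.~A.~Yorke. Asymptotic periodicity of the iterates of Markov operators. \emph{Trans. Amer. Math. Soc.} 286 (1984).

\bibitem{peressousi} Y.~Peres and P.~Sousi. Mixing times are hitting times of large sets. \emph{J. Theoret. Probab.} 28 (2015).

\bibitem{rosenblatt} M.~Rosenblatt. Equicontinuous Markov operators. \emph{Teor. Veroyatnost. i Primenen.} 9 (1964).

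\bibitem{vz} S.~Vadhan and J.~Zhang. Finding nearly-periodic components in digraphs and Markov chains from the spectrum of rotated Laplacian matrices. arXiv:2607.11333 (2026).

\bibitem{wei} D.~Wei. Diffusion and mixing in fluid flow via the resolvent estimate. \emph{Sci. China Math.} 64 (2021).

\bibitem{xu} R.~Xu. Singular-value gap of nonreversible Markov processes. arXiv:2606.01683 (2026).

\end{thebibliography}

\end{document}
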